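\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of the large data limit of the Kalman filter\\
for linear wave equations with model error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filter estimates the state of an evolving system from a model and a stream
of noisy observations. When the model is wrong, more data need not help.
Lee, McDougall and Stuart showed that, for advection on a torus, an arbitrarily
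small constant error in the wave velocity can leave the Kalman filter and
smoother with only part of the Fourier series of the signal. This paper gives
a short, self-contained proof of their theorem, including the mean square and
almost sure rates. One inequality reduces the problem to a time average of
translates of the initial condition, and this average is a geometric series.
The argument treats every constant velocity error at once. It also shows that
the original statement omits some resonant modes, and supplies the correct
limit in those cases. The limit theorems for a perfect model and for
time-dependent velocity errors follow from the same inequality.
\end{abstract}

\section{Introduction}

The Kalman filter \cite{Kalman} computes the law of the state of a linear
Gaussian system given past observations, and it underlies much of data
assimilation \cite{LSZ}. In practice the observations are generated by dynamics
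which differ from those built into the filter. Lee, McDougall and Stuart
\cite{LMS} determined the large data effect of such a mismatch for linear
waves. Their main result, Theorem 3.7 in the numbering of the arXiv version
(used throughout), concerns a constant error in the velocity of an advection
equation. Our purpose is to give a simpler proof of it.

Section \ref{sec:kalman} sets up the statistical model and finds the
conditioned measure by one covariance calculation. In section \ref{sec:const}
we bound the error in the conditioned mean by the error in a time average, plus
a remainder which does not involve the model error. The main result, Theorem
\ref{thm:main}, then follows by summing a geometric series. Section
\ref{sec:time} applies the same bound to time-dependent errors. Almost sure
rates all come from one elementary lemma, proved in Appendix \ref{app:A}.

The proof in \cite{LMS} expands the squared error mode by mode, with its cross
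terms, using a Karhunen--Lo\`eve series for the noise. For rational velocity
errors it then combines a Dirichlet kernel estimate with comparison of Gaussian
moments and the Borel--Cantelli lemma. For irrational errors it needs a second
chain of estimates, based on the strong law, an ergodic theorem and the
Weierstrass M-test. We take norms \emph{before} expanding. The prior, the noise
and the model error then separate, the noise enters only through its second
moment, and the rational and irrational cases are read off from one formula.

Two statements in \cite{LMS} are false as printed and have to be corrected. The
limit in their Theorem 3.7 is wrong for certain velocity errors (Remark
\ref{rem:printed}), and the rate in their Theorem 4.1 needs extra regularity
(Remark \ref{rem:rate}). Under the original assumptions, we prove both theorems
throughout the range in which they are true. Outside that range we give
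counterexamples and prove the correct statements.

We end with some comments on earlier work. The closest is \cite{LMS} itself,
and we know of no other proof of its main theorem. The formula for the mean,
the error identity (\ref{eq:identity}) and the evaluation of the time average
in Fourier modes appear there, and its Remark 3.8 offers the time average as a
heuristic for the limit. Convergence of that average is a case of von Neumann's
mean ergodic theorem \cite{vN}, which we check directly. The orthogonality
argument of section \ref{sec:kalman} is the classical one \cite{Kalman}. The
lemma of Appendix \ref{app:A} and its dyadic proof go back to Rademacher
\cite{Rad}, Menshov \cite{Men} and G\'al and Koksma \cite{GK}; see
\cite{Abd,YWL} for recent treatments. Mean square rates for filters applied to
repeated observations of a static unknown are obtained in \cite{ILLS,JS}, and
nonlinear filtering with a misspecified model is studied in \cite{GACM}.

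\section{Kalman Smoother and Filter on Function Space}
\label{sec:kalman}

\subsection{Statistical model}

We work with real functions on $\mathbf{T}^2=\mathbb{R}^2/\Z^2$. For
$k\in\Z^2$ let $\phi_k(x)=e^{2\pi i k\cdot x}$ and $\hat f(k)=(f,\phi_k)$. The
norm of the Sobolev space $H^s$ is given by
\[
\|f\|_s^2=\sum_{k\in\Z^2}|k|_+^{2s}\,|\hat f(k)|^2,\qquad |k|_+=\max(1,|k|).
\]
We write $\langle f\rangle=\hat f(0)$ for the spatial average and
$T_bf=f(\cdot+b)$ for translation by $b$.

The model is the equation $\partial_tv+\cL v=0$, observed at the times
$t_l=l\Delta t$:
\begin{equation}\label{eq:model}
y_l=e^{-t_l\cL}v_0+\eta_l,\qquad l=1,2,\dots
\end{equation}
Here $v_0\sim\cN(m_0,\cC_0)$ and $\eta_l\sim\cN(0,\Gamma)$ are independent
Gaussian elements of $L^2(\mathbf{T}^2)$.

\begin{assumptions}\label{ass:diag}
Each $\phi_k$ is an eigenfunction of $\cL$, $\cC_0$ and $\Gamma$. The
eigenvalues of $\cL$ are purely imaginary, and those of $\cC_0$ and $\Gamma$
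are $\lambda_k>0$ and $\gamma_k>0$.
\end{assumptions}

All we use about the dynamics is that $e^{-t\cL}$ and its inverse $e^{t\cL}$
are Fourier multipliers of modulus one. They are therefore isometries of every
$H^s$, and they preserve $\cN(0,\Gamma)$. For advection, $\cL=c\cdot\nabla$, we
have $e^{t\cL}=T_{ct}$.

\subsection{The conditioned measures}

Let $B$ be the Fourier multiplier with eigenvalues $\gamma_k/\lambda_k$, so
that $B\cC_0=\Gamma$. For $n\ge1$ put $G_n=(nI+B)^{-1}$. On every $H^s$ the
operator $G_n$ has norm at most $1/n$, and $G_nB=I-nG_n$ is bounded. Pull the
data back to time zero by setting $z_l=e^{t_l\cL}y_l$, and define
\begin{equation}\label{eq:mean}
m_n=G_nBm_0+G_n\sum_{l=1}^nz_l .
\end{equation}
Since $G_nB+nG_n=I$, for any function $M$ we have
\begin{equation}\label{eq:identity}
m_n-M=G_nB(m_0-M)+G_n\sum_{l=1}^n(z_l-M).
\end{equation}

\begin{thm}\label{thm:posterior}
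The smoothing distribution, that is, the law of $v_0$ given $y_1,\dots,y_n$,
is $\cN(m_n,\cC_n)$ with $\cC_n=G_n\Gamma$.
\end{thm}

\begin{proof}
The $\zeta_l=z_l-v_0=e^{t_l\cL}\eta_l$ are i.i.d.\ $\cN(0,\Gamma)$ and
independent of $v_0$. Taking $M=v_0$ in (\ref{eq:identity}) gives
$v_0-m_n=G_nB(v_0-m_0)-G_n\sum_{l\le n}\zeta_l$. This vector is centred, and
its cross-covariance with each $z_j=v_0+\zeta_j$, $j\le n$, is
$G_nB\cC_0-G_n\Gamma=0$. Being jointly Gaussian with the data, it is
independent of them. Its covariance is $G_n^2(B^2\cC_0+n\Gamma)=G_n\Gamma$.
\end{proof}

The filtering distribution, the law of the state at time $t_n$ given the same
data, is the image of the smoothing distribution under $e^{-t_n\cL}$.

\section{Large Data Limit and Time-Independent Model Error}
\label{sec:const}

\subsection{Data model}

The data actually supplied to the filter are
\begin{equation}\label{eq:data}
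y_l'=v_l'+\eta_l',\qquad v_l'=e^{-t_l\cL'}u .
\end{equation}
Here $u$ is a fixed initial condition, $\cL'$ generates the true dynamics, and
the $\eta_l'$ are i.i.d.\ $\cN(0,\Gamma')$ with
$\Gamma'\phi_k=\gamma_k'\phi_k$. Let $m_n'$ be (\ref{eq:mean}) evaluated on
these data. The smoother is then $\mu_n'=\cN(m_n',\cC_n)$, and the filter has
mean $(m')^n=e^{-t_n\cL}m_n'$. From now on, expectations and almost sure
statements refer to the randomness in (\ref{eq:data}). We keep the standing
assumptions of \cite{LMS}.

\begin{assumptions}\label{ass:reg}
For some $s,\kappa>0$:
\begin{enumerate}
\item $\sum_k|k|_+^{2s}(\gamma_k+\gamma_k')<\infty$;
\item $\gamma_k/\lambda_k=O(|k|_+^\kappa)$;
\item $m_0,u\in H^{s+\kappa}$.
\end{enumerate}
\end{assumptions}

For random $X_n\in H^s$, we write $X_n\to M$ if $\|X_n-M\|_s$ tends to zero both
in mean square and almost surely. We say that $X_n\to M$ \emph{with rate $r$} if
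\[
\big(\E\|X_n-M\|_s^2\big)^{1/2}=O(n^{-r})
\quad\text{and}\quad
\|X_n-M\|_s=o(n^{-\theta})\ \text{ a.s.\ for every }0\le\theta<r .
\]
These are the modes of convergence used in \cite{LMS}.

\subsection{Reduction to a time average}

Pull the true signal back with the model dynamics, and average:
\[
u_l=e^{t_l\cL}v_l',\qquad \bar u_n=\frac1n\sum_{l=1}^nu_l .
\]

\begin{prop}\label{prop:reduce}
Let $M\in H^{s+\kappa}$ be non-random. If $\bar u_n\to M$, then $m_n'\to M$. If
the first convergence has rate $r\le1/2$, then so does the second.
\end{prop}

\begin{proof}
The pulled back data are $u_l+\zeta_l'$, where $\zeta_l'=e^{t_l\cL}\eta_l'$.
From (\ref{eq:identity}) and $\|G_n\|\le1/n$,
\begin{equation}\label{eq:key}
\|m_n'-M\|_s\ \le\ \|\bar u_n-M\|_s+\frac1n\|B(m_0-M)\|_s
+\Big\|\frac1n\sum_{l=1}^n\zeta_l'\Big\|_s .
\end{equation}
The second term is $O(1/n)$, because $B$ maps $H^{s+\kappa}$ into $H^s$. The
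$\zeta_l'$ are independent and centred, with
$\E\|\zeta_l'\|_s^2=\sigma^2:=\sum_k|k|_+^{2s}\gamma_k'<\infty$. Hence
$\E\|\zeta'_{i+1}+\dots+\zeta'_j\|_s^2=\sigma^2(j-i)$, and the third term tends
to zero with rate $1/2$ by Lemma \ref{lem:blocks}.
\end{proof}

\subsection{Limit without model error}

The following is Theorem 3.2 of \cite{LMS}.

\begin{thm}\label{thm:perfect}
If $\cL'=\cL$, then $m_n'\to u$ with rate $1/2$. Moreover $\cC_n$ has norm
$O(1/n)$ as an operator from $L^2$ to $H^s$.
\end{thm}

\begin{proof}
Here $\bar u_n=u$, so Proposition \ref{prop:reduce} applies. The eigenvalues of
$\cC_n$ are at most $\gamma_k/n$, and $\sup_k|k|_+^s\gamma_k<\infty$.
\end{proof}

\subsection{Limit with a constant error in the velocity}

Let $\cL=c\cdot\nabla$ and $\cL'=c'\cdot\nabla$ with $c,c'\in\mathbb{R}^2$. Put
$a=\Delta t\,(c-c')$, so that $u_l=T_{la}u$. Define
\[
P_au=\sum_{k:\ k\cdot a\in\Z}\hat u(k)\phi_k,\qquad
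\mathcal{F}_{(p,q)}u=\sum_{k\in p\Z\times q\Z}\hat u(k)\phi_k .
\]
Thus $P_a$ keeps the resonant modes, those on which the two dynamics agree at
every observation time.

\begin{thm}\label{thm:main}
For every $a\in\mathbb{R}^2$ we have $m_n'\to P_au$. If $a\in\mathbb{Q}^2$, the
convergence has rate $1/2$. In particular:
\begin{enumerate}
\item if $a=(p'/p,q'/q)$ in lowest terms and $\gcd(p,q)=1$, then
$m_n'\to\mathcal{F}_{(p,q)}u$ with rate $1/2$;
\item if $1,a_1,a_2$ are linearly independent over $\mathbb{Q}$, then
$m_n'\to\langle u\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\omega_k=e^{2\pi ik\cdot a}$. The $k$th Fourier coefficient of
$\bar u_n-P_au$ is zero if $\omega_k=1$, and is
$\hat u(k)\,n^{-1}\sum_{l=1}^n\omega_k^l$ otherwise. Summing the geometric
series,
\[
\|\bar u_n-P_au\|_s^2\le\sum_{k:\ \omega_k\ne1}
\min\Big\{1,\frac{2}{n|1-\omega_k|}\Big\}^2\,|k|_+^{2s}\,|\hat u(k)|^2 .
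\]
The right side tends to zero by dominated convergence. If $a\in\mathbb{Q}^2$,
the $\omega_k$ take only finitely many values, so it is $O(n^{-2})$. Now apply
Proposition \ref{prop:reduce} with $M=P_au\in H^{s+\kappa}$.

In case 1, $k\cdot a\in\Z$ means that $pq$ divides $k_1p'q+k_2q'p$. By
coprimality this is equivalent to $p\mid k_1$ and $q\mid k_2$. In case 2,
$k\cdot a\in\Z$ forces $k=0$.
\end{proof}

\begin{remark}\label{rem:printed}
Theorem 3.7 of \cite{LMS} assumes $c-c'\notin\Z^2$. It asserts case 1 without
the condition $\gcd(p,q)=1$, and case 2 whenever $a_1$ and $a_2$ are both
irrational. To see that this cannot hold, take $\Delta t=1$,
\[
u(x)=\cos2\pi(x_1-x_2),\qquad a=(\tfrac12,\tfrac12)\quad\text{or}\quad
a=(\sqrt2,\sqrt2).
\]
Since $T_au=u$, the data are identical to those of a perfect model, and
$m_n'\to u$. The printed limits $\mathcal{F}_{(2,2)}u$ and $\langle u\rangle$
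are both zero.

No valid case is lost. Limits are unique, so the printed assertion is true for
a given pair $(a,u)$ exactly when the printed limit equals $P_au$. Theorem
\ref{thm:main} then proves it, with the printed rates.

The conditions in cases 1 and 2 are also necessary for the printed limits to be
correct for all $u$. If $d=\gcd(p,q)>1$, choose $j$ with
$p'+jq'\equiv0\pmod d$. Then $k=(p/d,\,jq/d)$ is resonant but lies outside
$p\Z\times q\Z$. If $1,a_1,a_2$ are rationally dependent, some $k\neq0$ is
resonant. In either case $u=\cos(2\pi k\cdot x)$ is a counterexample.

The initial condition in the experiments of \cite{LMS} has all its modes on the
coordinate axes, where the printed limits agree with $P_a$. The qualitative
conclusion of \cite{LMS} also stands: for almost every velocity error, however
small, only $\langle u\rangle$ is recovered.
\end{remark}

The statements about the filter and about the measures follow at once.

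\begin{corollary}\label{cor:filter}
Suppose that $m_n'\to M$. Then $(m')^n-e^{-t_n\cL}M\to0$, with any rate that
holds for $m_n'$. Almost surely, $\mu_n'$ converges weakly to $\delta_M$ on
$H^s$, and the filtering distribution, shifted by $-e^{-t_n\cL}M$, converges
weakly to $\delta_0$.
\end{corollary}

\begin{proof}
The eigenvalues of $\cC_n$ are at most $\gamma_k/n$, so almost surely
\[
\int\|v-M\|_s^2\,\mu_n'(dv)\le\|m_n'-M\|_s^2+\frac1n\sum_k|k|_+^{2s}\gamma_k
\longrightarrow0 .
\]
This gives $\mu_n'\Rightarrow\delta_M$. The claims about the filter follow
because $e^{-t_n\cL}$ is an isometry.
\end{proof}

\section{Time-Dependent Model Error}
\label{sec:time}

Now let the velocities depend on time, with $c$ deterministic and $c'$ possibly
random. The solution operator $e^{-t\cL}$ is interpreted as $T_b$ with
$b=-\int_0^tc$, and likewise for $e^{-t\cL'}$. These are still multipliers of
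modulus one, so Theorem \ref{thm:posterior}, Proposition \ref{prop:reduce} and
Corollary \ref{cor:filter} hold with the same proofs. We have
\[
u_l=T_{h(t_l)}u,\qquad h(t)=\int_0^t\big(c(t')-c'(t')\big)\,dt' .
\]

\begin{thm}\label{thm:integrable}
Let $h$ be deterministic, with $h(t)=\alpha+O(t^{-\beta})$ for some $\beta>0$.
Let $\tau\in(0,1]$ be such that $\|T_bu-u\|_s\le C|b|^\tau$ for all $b$; the
choice $\tau=\min(\kappa,1)$ is always admissible. Then $m_n'\to T_\alpha u$
and $(m')^n-v_n'\to0$, both with rate $r=\min(1/2,\tau\beta)$.
\end{thm}

\begin{proof}
Admissibility of $\min(\kappa,1)$ follows from $u\in H^{s+\kappa}$ and
$|e^{2\pi ik\cdot b}-1|\le2(2\pi|k||b|)^\tau$. We have
$\|u_l-T_\alpha u\|_s=O(l^{-r})$. As $r<1$, averaging gives
$\|\bar u_n-T_\alpha u\|_s=O(n^{-r})$, and Proposition \ref{prop:reduce}
applies. For the filter,
$\|(m')^n-v_n'\|_s=\|m_n'-u_n\|_s\le\|m_n'-T_\alpha u\|_s+O(n^{-r})$.
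\end{proof}

\begin{remark}\label{rem:rate}
The case $\tau=1$ contains Theorem 4.2 of \cite{LMS}, which assumes this
Lipschitz condition. Their Theorem 4.1 claims the rate $\min(1/2,\beta)$ for the
smoother without it. That claim follows from Theorem \ref{thm:integrable} if
$\kappa\ge1$ or $\kappa\beta\ge1/2$. For all other $\kappa$ and $\beta$ it is
false; see Appendix \ref{app:B}.
\end{remark}

The last result is Theorem 4.3 of \cite{LMS}. Here $m_n'$ is no longer Gaussian,
which makes no difference to our argument.

\begin{thm}\label{thm:white}
Let $h=\varepsilon W$, where $\varepsilon>0$ and $W$ is a standard planar
Brownian motion. Then $m_n'\to\langle u\rangle$ with rate $1/2$.
\end{thm}

\begin{proof}
Put $X_l=u_l-\langle u\rangle$ and $\rho=e^{-2\pi^2\varepsilon^2\Delta t}<1$.
The characteristic function of a Brownian increment gives
\[
\E\,(X_l,X_{l'})_{H^s}=\sum_{k\ne0}|k|^{2s}|\hat u(k)|^2\rho^{|k|^2|l-l'|}
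\le\rho^{|l-l'|}\|u\|_s^2 .
\]
Hence $\E\|X_{i+1}+\dots+X_j\|_s^2\le\frac{1+\rho}{1-\rho}\|u\|_s^2\,(j-i)$.
Apply Lemma \ref{lem:blocks} and then Proposition \ref{prop:reduce}.
\end{proof}

\section{Conclusions}

Inequality (\ref{eq:key}) shows that the large data limit of the smoother is the
limit of the time average of the true signal, pulled back by the model. With a
perfect model this average is $u$. A constant velocity error projects $u$ onto
the resonant modes, an integrable error translates it, and a white noise error
replaces it by its spatial mean. Beyond Assumptions \ref{ass:reg}, the prior and
the observation noise play no part in the limit. The proofs apply unchanged to
non-Gaussian true noise, provided it is independent and centred with bounded
second moments in $H^s$. They do rely on the covariances commuting with the model
dynamics, and we have not addressed the non-commuting case.

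\appendix

\section{A Basic Lemma on Random Sums}
\label{app:A}

\begin{lemma}\label{lem:blocks}
Let $X_1,X_2,\dots$ be random elements of $H^s$ such that
\[
\E\|X_{i+1}+\dots+X_j\|_s^2\le C(j-i)\qquad\text{for all }0\le i<j .
\]
Then $n^{-1}(X_1+\dots+X_n)\to0$ with rate $1/2$.
\end{lemma}

\begin{proof}
The mean square bound is the case $i=0$. Fix $\theta<1/2$ and
$0<\delta<1-2\theta$. For $i\ge1$ and $j\ge0$, let $D_{ij}$ be the sum of the
$X_l$ over the block $(i-1)2^j<l\le i2^j$. The random variable
\[
Z=\sum_{i,j}(i2^j)^{-1-\delta}\|D_{ij}\|_s^2
\]
has mean at most $C\sum_{i,j}i^{-1-\delta}2^{-j\delta}<\infty$, so it is almost
surely finite. The binary expansion of $n$, read from the largest digit, splits
$\{1,\dots,n\}$ into at most $1+\log_2n$ of these blocks. Each has $i2^j\le n$,
and hence $\|D_{ij}\|_s^2\le Zn^{1+\delta}$. Therefore
\[
\|X_1+\dots+X_n\|_s\le(1+\log_2n)\,(Zn^{1+\delta})^{1/2}=o(n^{1-\theta})
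\quad\text{a.s.}\qedhere
\]
\end{proof}

\section{Counterexample for Remark \ref{rem:rate}}
\label{app:B}

This appendix is not used in any of the proofs above. Let $\kappa<1$ and
$\kappa\beta<1/2$, and choose $\nu\in(\kappa,1)$ with $\nu\beta<1/2$. Take
$\Delta t=1$, any admissible $\cC_0=\Gamma=\Gamma'$, and a smooth $h$ with
$h(0)=0$ and $h(t)=(t^{-\beta},0)$ for $t\ge1$, so that $\alpha=0$. Let
\[
m_0=u=\sum_{j\ge0}2^{-j(s+\nu)}\cos(2\pi2^jx_1)\in H^{s+\kappa}.
\]
Here $B=I$, so (\ref{eq:identity}) gives
$\E m_n'-u=(n+1)^{-1}\sum_{l\le n}(u_l-u)$.

For large $n$ choose a power of two $N\in[n^\beta/8,n^\beta/4]$. The real part
of the Fourier coefficient of $u-\E m_n'$ at $(N,0)$ is
\[
\frac{N^{-s-\nu}}{2(n+1)}\sum_{l=1}^n\big(1-\cos(2\pi Nl^{-\beta})\big).
\]
Every term is non-negative. For $2^{-1/\beta}n\le l\le n$ we have
$Nl^{-\beta}\in[1/8,1/2]$, so at least $(1-2^{-1/\beta})n$ of the terms are at
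least $1-\cos(\pi/4)$. Thus, for some $c_0>0$ independent of $n$,
\[
\big(\E\|m_n'-u\|_s^2\big)^{1/2}\ge\|\E m_n'-u\|_s\ge c_0N^{-\nu}
\ge c_0n^{-\nu\beta}.
\]
Since $\nu\beta<\min(1/2,\beta)$, the rate $\min(1/2,\beta)$ fails. As $\nu$ may
be arbitrarily close to $\kappa$, the exponent $\kappa\beta$ given by Theorem
\ref{thm:integrable} cannot be improved in this range.

\end{document}
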